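\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rad}{rad}

\title{The Multiplication Table of Smooth Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

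\begin{document}

\begin{abstract}
We determine the order of magnitude of the number of distinct products $ab$ of $y$-smooth integers $a,b\le\sqrt x$, uniformly for $2\le y\le x$. We locate the threshold at which almost all $y$-smooth integers up to $x$ become such products, and show that the transition is Gaussian. This settles a conjecture of Mehdizadeh: its first half is true and its second half is false.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main Results}
Mehdizadeh \cite{Meh} studies the smooth entries of the multiplication table. Let $S(x,y)$ be the set of positive integers up to $x$ with no prime factor above $y$, let $\Psi(x,y)=|S(x,y)|$, and put
\[
 A(x,y)=\#\{ab: a,b\in S(\sqrt x,y)\},\quad u=\frac{\log x}{\log y},\quad \kappa=\frac1{\log 2}-1=0.44269\ldots
\]
She proves that, as $x,y\to\infty$,
\begin{align}
 A(x,y)&\sim\Psi(x,y) &&\text{if }\ \frac{u\log u}{(\log y\cdot\log\log y\cdot\log\log\log y)^2}\to\infty,\label{eq:Meh1}\\
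 A(x,y)&=o(\Psi(x,y)) &&\text{if }\ u<(\kappa-\epsilon)\log\log y.\label{eq:Meh2}
\end{align}
She conjectures that the first conclusion holds whenever $u-\kappa\log\log y\to+\infty$, and the second whenever $u-\kappa\log\log y\to-\infty$ \cite[Conjecture~1]{Meh}.

We close the gap between \eqref{eq:Meh1} and \eqref{eq:Meh2}, and we find the size of $A(x,y)$ in all ranges. The statements need some notation. Throughout, $\log_2$ is the logarithm to base $2$, and
\[
 Y=\log y,\qquad \ell=\max(1,\log\log y),\qquad \sigma=\sqrt{\log x\log y},\qquad k=\log_2\sigma .
\]
Let $I(\xi)=\int_0^\xi (e^s-1)\,ds/s$. For $v>0$, let $\xi(v)$ be the real solution of $I'(\xi)=v$, and let
\[
 J(v)=I(\xi(v))-v\,\xi(v)=\min_{\xi\in\mathbb R}\,(I(\xi)-v\xi).
\]
Finally, define
\begin{equation}\label{eq:E}
 \varphi(t)=k\log t-(t-1)\ell+J(u)-tJ(u/t),\qquad E=\max_{1\le t\le2}\varphi(t)\ge0 .
\end{equation}
Implied constants are absolute unless a subscript says otherwise.

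\begin{theorem}\label{thm:order}
Uniformly for $x\ge y\ge2$,
\begin{equation}\label{eq:main}
 A(x,y)\asymp\Psi(x,y)\cdot\frac{u}{u+\ell}\cdot\frac{e^{-E}}{1+\sqrt E}.
\end{equation}
\end{theorem}

Near the transition we obtain an asymptotic formula. Define $u_c=u_c(y)>1$ by $I(\xi(u_c))=\kappa\ell$. Then
\begin{equation}\label{eq:uc}
 u_c=\kappa\ell-(\kappa+o(1))\frac{\ell}{\log\ell},\qquad y\to\infty .
\end{equation}

\begin{theorem}\label{thm:transition}
Let $\Phi$ be the standard normal distribution function. As $x\to\infty$, uniformly for $2\le y\le x$,
\[
 \frac{A(x,y)}{\Psi(x,y)}=\Phi\Big(\frac{u-u_c}{\sqrt\ell}\Big)+o(1).
\]
\end{theorem}

In terms of $y$, \eqref{eq:Meh1} gives $A(x,y)\sim\Psi(x,y)$ up to $y=\exp((\log x)^{1/3+o(1)})$. Theorem~\ref{thm:transition} extends this to $y=x^{(1/\kappa+o(1))/\log\log x}$, and shows that it fails beyond. In the range \eqref{eq:Meh2}, Theorem~\ref{thm:order} replaces the bound $o(\Psi(x,y))$ by the true order of magnitude.

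\begin{remark}
The shape of \eqref{eq:main} has a heuristic explanation. The logarithms of most divisors of a smooth number lie in a window of length about $\sigma$, so about $k$ prime factors are needed to fill the window. The last factor in \eqref{eq:main} is the cost of having that many. The factor $u/(u+\ell)$ is a ballot probability: the small primes must not cluster, and the roughly $u$ large primes keep the relevant random walk away from its barrier at one end.
\end{remark}

\subsection{Motivation and Applications}
\subsubsection{Erd\H{o}s' problem and its restrictions}
The case $y=x$ is the multiplication table problem of Erd\H{o}s \cite{Erd}. Put $Q(t)=t\log t-t+1$ and $\delta=Q(1/\log2)=0.08607\ldots$ Ford \cite{Ford} proved that
\begin{equation}\label{eq:Ford}
 A(x,x)\asymp\frac{x}{(\log x)^\delta(\log\log x)^{3/2}},
\end{equation}
and Green and Sawhney \cite{GS} have announced an asymptotic formula.

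The order of magnitude is also known when the prime factors are restricted in other ways. Ford \cite{FordRough} treats entries without small prime factors, and Schlitt \cite{Sch} treats entries composed of primes from a set of given density. Product sets of smooth numbers were considered by Banks and Covert \cite{BC}, and then by Mehdizadeh. Sabuncu and T\'afula \cite{ST} handle any number of factors when $y=o(\log x)$ in the notation of the two-factor problem. For two factors, we know of no improvement on \eqref{eq:Meh1} and \eqref{eq:Meh2}.

\subsubsection{Explicit estimates}
Let $\rho$ be Dickman's function. For small $u$, Theorem~\ref{thm:order} takes a closed form.

\begin{corollary}\label{cor:small}
For $x\ge16$ and $1\le u\le\sqrt\ell$,
\[
 A(x,y)\asymp\frac{x\,u\,\rho(u\log2)^{1/\log2}}{(\log x\log y)^{\delta/2}(\log\log x)^{3/2}}.
\]
\end{corollary}

When $u$ is proportional to $\ell$, Ford's exponent decreases continuously from $\delta$ to $0$.

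\begin{corollary}\label{cor:exponent}
Let $0\le c\le\kappa$. If $y\to\infty$ and $u/\ell\to c$, then
\[
 A(x,y)=\Psi(x,y)(\log y)^{-Q(1+\kappa-c)+o(1)}.
\]
\end{corollary}

\subsubsection{Mehdizadeh's conjecture}
By \eqref{eq:uc}, the threshold lies below $\kappa\ell$ by much more than the width $\sqrt\ell$ of the transition. Theorem~\ref{thm:transition} therefore gives the following.

\begin{corollary}\label{cor:conj}
Let $x,y\to\infty$. If $u-\kappa\ell\to+\infty$, then $A(x,y)\sim\Psi(x,y)$, as conjectured. The second half of the conjecture is false: $A(x,y)\sim\Psi(x,y)$ also holds when $u=\kappa\ell-\ell^{2/3}$.
\end{corollary}

\subsection*{Outline of the Paper}
Sections~\ref{sec:large} and~\ref{sec:small} treat the large and the small prime factors. Sections~\ref{sec:upper} and~\ref{sec:lower} combine them to prove \eqref{eq:main} below the threshold. Their framework is Ford's \cite{Ford,Ford2y}: the measure of the set of logarithms of divisors, a barrier for order statistics, and a second moment averaged over cyclic shifts. We remove primes with logarithmic weights, as in \cite{EFG}. The main new task is to couple this framework, without losing more than a constant, to a local limit theorem for an unbounded number of large primes. Section~\ref{sec:balanced} works at and above the threshold, by a Fourier argument in the tradition of Maier and Tenenbaum \cite{MT}. Section~\ref{sec:proofs} assembles the results.

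\section{On the Large Prime Factors}\label{sec:large}
The letters $p,q$ denote primes, and $\vartheta(z)=\sum_{p\le z}\log p$. We write $\omega(n)$ and $\Omega(n)$ for the number of prime factors of $n$ without and with multiplicity. We use the prime number theorem in the form $\sum_{p\le e^v}1/p=\log v+c_0+O(e^{-c\sqrt v})$.

Hildebrand's theorem \cite{Hil} and de Bruijn's formula for $\rho$ (see \cite[Chapter III.5]{Ten}) give
\begin{equation}\label{eq:Psi}
 \Psi(x,y)\asymp x\rho(u)\quad(1\le u\le\ell^2),\qquad \rho(v)\asymp v^{-1/2}e^{J(v)}\quad(v\ge1/2).
\end{equation}
Integration by parts shows that, as $\xi\to\infty$,
\begin{equation}\label{eq:I}
 I(\xi)\sim I'(\xi)\sim I''(\xi)\sim\frac{e^\xi}{\xi},\qquad \frac{I(\xi)}{I'(\xi)}=1+\frac{1+o(1)}{\xi}.
\end{equation}
This implies \eqref{eq:uc}. We first locate the maximum in \eqref{eq:E}. Since $J'(v)=-\xi(v)$,
\begin{equation}\label{eq:D}
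 D(t):=t\varphi'(t)=k-t\ell-tI(\xi(u/t)).
\end{equation}

\begin{lemma}\label{lem:saddle}
Let $y\to\infty$ and $1\le u\le\ell$. Then $D'(t)\sim-\ell$ on $[1,2]$, and $\varphi$ has a unique maximum point $\theta$ there. If $D(1)\le0$, then $\theta=1$ and $E=0$. Otherwise
\[
 D(\theta)=0,\qquad \theta-1\sim D(1)/\ell,\qquad E\sim\ell Q(\theta).
\]
In both cases $\theta=\max(1,1+\kappa-u/\ell)+o(1)$ and $E\asymp(\theta-1)^2\ell$.
\end{lemma}
\begin{proof}
The derivative of $tI(\xi(u/t))$ is $I-I'^2/I''$, evaluated at $\xi(u/t)$. By \eqref{eq:I} this is $o(\ell)$, so $D'(t)\sim-\ell$. Also $D(1)=\kappa\ell-u+o(\ell)$, whence $D(2)<0$. The assertions follow, using $E=\int_1^\theta D(t)\,dt/t$.
\end{proof}

Fix a large absolute constant $u_0$. Given $u_0\le u\le\ell^2$ and $\theta\in[1,3/2]$, put
\begin{equation}\label{eq:setting}
 \xi=\xi(u/\theta),\qquad \Delta=Y/\xi,\qquad \alpha=1-1/\Delta,\qquad w=e^{\Delta/100}.
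\end{equation}
Note that $y$ is large, $\xi\asymp\log u$, $e^\xi\asymp u\xi$ and $e^\xi\Delta\asymp\log x$. We call a prime \emph{small} if $p\le w$ and \emph{large} if $w<p\le y$. We factor a $y$-smooth integer as $m=m'm''$, where $m'$ contains the small primes and $m''$ the large ones. Let
\[
 \ell_w=\sum_{p\le w}\frac1p,\qquad \mu=\theta\sum_{w<p\le y}p^{-\alpha},\qquad \Lambda=\ell_w+\frac\mu\theta .
\]
Partial summation gives $\ell_w=\ell+O(\log\xi)$ and $\mu\asymp u$, and also
\begin{equation}\label{eq:sums}
\begin{gathered}
 \Lambda=\sum_{p\le y}p^{-\alpha}+O(1)=\ell+I(\xi)+O(1),\\
 \sum_{w<p\le y}\frac{\log p}{p^\alpha}=\frac{\log x}{\theta}+O(\Delta),\qquad \sum_{w<p\le y}\frac{\log^2p}{p^\alpha}\asymp\sigma^2 .
\end{gathered}
\end{equation}

Call $(x,y)$ \emph{subcritical} if $u_0\le u\le\ell$ and the point $\theta$ of Lemma~\ref{lem:saddle} satisfies $(\theta-1)\sqrt\ell\ge1$. In this case we use that $\theta$ in \eqref{eq:setting}. Then $\theta\Lambda=k+O(1)$, because $D(\theta)=0$. Moreover $x^\alpha e^{\theta\Lambda}\theta^{-k}\asymp xe^{\ell+J(u)-E}$ and $\sigma=\sqrt u\,e^\ell$. So by \eqref{eq:Psi}, the right side of \eqref{eq:main} has order $x^\alpha\cB$, where
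\begin{equation}\label{eq:B}
 \cB=\frac{e^{\theta\Lambda}\theta^{-k}}{\sigma}\cdot\frac{u}{\ell^{3/2}(\theta-1)}.
\end{equation}

The next lemma does not assume \eqref{eq:setting}.

\begin{lemma}\label{lem:osc}
Let $B\ge1$, $y\ge y_0(B)$, $2\le\xi\le Y$ and $\alpha=1-\xi/Y$. For $1/(2Y)\le|t|\le B$,
\[
 \sum_{y^{1-1/\xi}<p\le y}p^{-\alpha}\sin^2(t\log p)\gg e^\xi/\xi^3 .
\]
\end{lemma}
\begin{proof}
For these primes $p^{-\alpha}\ge e^{\xi-1}/p$, and
\[
 \sum_{y^{1-1/\xi}<p\le y}\frac{\sin^2(t\log p)}{p}=\int_{Y-Y/\xi}^Y\sin^2(tv)\frac{dv}v+O_B(Y^{-10}).
\]
The integral is $\gg\xi^{-1}\min(1,(tY/\xi)^2)\gg\xi^{-3}$.
\end{proof}

In the setting \eqref{eq:setting}, let $\bm_\tau$ be the random product of large primes whose exponents are independent Poisson variables with means $\tau p^{-\alpha}$. If each prime factor, counted with multiplicity, is given one of $j$ colors uniformly at random, then the color classes are independent copies of $\bm_{\tau/j}$.

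\begin{lemma}\label{lem:llt}
Let $1/8\le\tau\le3/2$, $T=\log\bm_\tau$ and $V=\Var T$. Then $\EE T=(\tau/\theta)\log x+O(\Delta)$ and $V\asymp\sigma^2$. For fixed $c>0$, as $u\to\infty$, uniformly in $a\in\mathbb R$,
\begin{equation}\label{eq:llt}
 \PP(a\le T\le a+c\Delta)=\frac{c\Delta}{\sqrt{2\pi V}}\Big(e^{-(a-\EE T)^2/2V}+o(1)\Big).
\end{equation}
If $\tau\ge1/4$, $g$ is a real completely additive function, and $\cI$ is an interval of length at most $\Delta$, then
\begin{equation}\label{eq:conc}
 \PP(T\in\cI)\ll\frac\Delta\sigma,\qquad \EE\big[(g(\bm_\tau)-\EE g(\bm_\tau))^2\one_{T\in\cI}\big]\ll\frac\Delta\sigma\Var g(\bm_\tau).
\end{equation}
\end{lemma}
\begin{proof}
The mean and variance come from \eqref{eq:sums}. The characteristic function of $T$ is $\chi(t)=\exp(\tau\sum_{w<p\le y}p^{-\alpha}(p^{it}-1))$. For $|t|\le1/Y$,
\[
 |\chi(t)|\le e^{-t^2V/3},\qquad \chi(t)=\exp\big(it\,\EE T-t^2V/2+O(|t|^3VY)\big).
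\]
For $1/Y\le|t|\le1$, Lemma~\ref{lem:osc} gives $|\chi(t)|\le e^{-\sqrt u}$.

Let $\psi$ be a fixed integrable function whose Fourier transform has compact support. Then
\[
 \EE\,\psi\Big(\frac{T-a}\Delta\Big)=\frac\Delta{2\pi}\int\hat\psi(\Delta t)e^{-ita}\chi(t)\,dt=\frac{\Delta}{\sqrt{2\pi V}}\Big(e^{-(a-\EE T)^2/2V}\int\psi+o(1)\Big),
\]
because $Y/\sigma\to0$ and $e^{-\sqrt u}=o(\Delta/\sigma)$. The function $\one_{[0,c]}$ has majorants and minorants of this type with integrals arbitrarily close to $c$, for example Selberg's. This proves \eqref{eq:llt}, and hence the first bound in \eqref{eq:conc}, for all $\tau\ge1/8$.

For the second bound, write $\bm_\tau=\ba\bb$ with independent copies $\ba,\bb$ of $\bm_{\tau/2}$. Conditioning on $\ba$ and applying the first bound to $\bb$ gives $\EE[(g(\ba)-\EE g(\ba))^2\one_{T\in\cI}]\ll(\Delta/\sigma)\Var g(\ba)$. The same holds with $\ba$ and $\bb$ exchanged.
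\end{proof}

\section{Divisors Composed of Small Primes}\label{sec:small}
For a positive integer $m$, let
\[
 \cL(m)=\{\lfloor\log d\rfloor:d\mid m\},\qquad L(m)=|\cL(m)| .
\]
Put $\nu=\ell_w/\log2$ and $M=e^{\ell_w}\asymp\log w$. The intervals
\[
 \mathcal K_p=\Big(\exp\sum_{q<p}\frac1q,\ \exp\sum_{q\le p}\frac1q\Big],\qquad p\le w,
\]
partition $(1,M]$. We have $\int_{\mathcal K_p}dv/v=1/p$, and $v\asymp\log p$ on $\mathcal K_p$.

Let $P_n(a)$ be the probability that the order statistics of $n$ independent uniform variables on $[0,1]$ satisfy $U_{(j)}\ge(j-a)/\nu$ for all $j$. For $a>0$, $n\ge1$ and $b=a+\nu-n>0$, Ford \cite[Theorem~1]{FordSm} proves that $P_n(a)=1-e^{-2ab/n}+O((a+b)/n)$. If $n\ge1$ and $b\le0$, then $P_n(a)=0$. Hence, for all $n\ge0$ and $a>0$,
\begin{equation}\label{eq:smirnov}
 P_n(a)\ll\frac{(a+1)(a+1+|\nu-n|)}{n+1}.
\end{equation}

The first lemma is an upper bound of Ford's type. We need its linear dependence on $|\nu-r|$. The proof uses a size-biased ordering, a device known from the Poisson approximation of prime factors \cite{Arr}.

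\begin{lemma}\label{lem:barrier}
For integers $r,h\ge0$, let $\Sigma(r,h)$ be the sum of $m^{-1+1/\log w}$ over the squarefree $w$-smooth $m$ with $\omega(m)=r$ and $L(m)\ge2^{r-h}$. For $1\le\theta\le3/2$,
\[
 \theta^r\Sigma(r,h)\ll\frac{e^{\theta\ell_w}}{\sqrt{\ell_w}}\min\Big(1,\frac{(h+1)(h+1+|\nu-r|)}{\ell_w}\Big).
\]
\end{lemma}
\begin{proof}
The first bound follows from $\Sigma(r,h)\le(\ell_w+O(1))^r/r!$ and the inequality $\lambda^r/r!\ll e^\lambda/\sqrt\lambda$.

For the second, write $m=p_1\cdots p_r$ in any order. For each $j$,
\[
 L(m)\le2^{r-j}\big(2+\log(p_1\cdots p_j)\big).
\]
Let $v_i\in\mathcal K_{p_i}$ and $s_j=v_1+\dots+v_j$. There is an absolute $C>0$ such that $m^{1/\log w}\le e^{Cs_r/M}$, and such that $L(m)\ge2^{r-h}$ implies
\begin{equation}\label{eq:sj}
 s_j\ge2^{j-h-C}\qquad(1\le j\le r).
\end{equation}
Thus $\Sigma(r,h)\le\frac1{r!}\int e^{Cs_r/M}\prod_i dv_i/v_i$, where the integral is over the points of $(1,M]^r$ that satisfy \eqref{eq:sj} after every permutation of the coordinates. Insert the identity
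\[
 \sum_{\pi\in\mathfrak S_r}\prod_{j=1}^r\frac{v_{\pi(j)}}{v_{\pi(1)}+\dots+v_{\pi(j)}}=1,
\]
which is the total probability for size-biased sampling without replacement. By symmetry,
\[
 \Sigma(r,h)\le\int e^{Cs_r/M}\frac{ds_1}{s_1}\cdots\frac{ds_r}{s_r},
\]
over $1<s_1<\dots<s_r$ satisfying \eqref{eq:sj} and $s_j-s_{j-1}\le M$, where $s_0=0$.

Suppose that exactly $i$ of the $s_j$ exceed $M$. These lie in $(M,(i+1)M]$, so together with the exponential they contribute at most $e^{C(i+1)}\log^i(i+1)/i!$. In the variables $(\log s_j)/\ell_w$, the others contribute at most $\ell_w^{r-i}P_{r-i}(h+C)/(r-i)!$. By \eqref{eq:smirnov},
\[
 \theta^r\Sigma(r,h)\ll\sum_{i=0}^r\frac{(\theta e^C\log(i+1))^i}{i!}\cdot\frac{(\theta\ell_w)^{r-i}}{(r-i+1)!}\,(h+1)(h+1+|\nu-r|+i).
\]
The middle fraction is $\ll e^{\theta\ell_w}\ell_w^{-3/2}$, and the remaining sum over $i$ converges.
\end{proof}

For the lower bound, let $U_1,\dots,U_r$ be independent and uniform on $(0,\ell_w]$, and define primes $p_i$ by $e^{U_i}\in\mathcal K_{p_i}$. Thus $\PP(p_i=p)=1/(p\ell_w)$. Cut $(0,\ell_w]$ into $n=\lceil\nu\rceil$ blocks of equal length. Let $B_j$ be the number of $U_i$ in the first $j$ blocks, and put
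\[
 W=\sum_{j=0}^n2^{B_j-j}\ge1 .
\]
Parts (a) and (c) below adapt the cycle lemma and the divisor pair count of \cite{Ford2y}.

\begin{lemma}\label{lem:cycle}
Suppose that $r<\nu$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\EE[W^{-1}]\ge(\nu-r)/(2\nu)$.
\item $\EE[W^{-1}\one_{p_1\cdots p_r\le w^6}]\ge\frac12\EE[W^{-1}]$.
\item Given $B_1,\dots,B_n$, the expected number of pairs $X,X'\subseteq\{1,\dots,r\}$ with $|\sum_{i\in X}\log p_i-\sum_{i\in X'}\log p_i|\le1$ is $O(2^rW)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Extend the sequence by $B_{j+n}=B_j+r$, and let $T_i=\sum_{j\ge i}2^{B_j-j}$. These sums converge, $T_n=2^{r-n}T_0$, and $1/2\le T_{i+1}/T_i\le1$. By cyclic symmetry, $W_i=\sum_{j=i}^{i+n}2^{(B_j-j)-(B_i-i)}$ has the same law as $W$. Also
\[
 \frac1{W_i}\ge\frac{2^{B_i-i}}{T_i}=1-\frac{T_{i+1}}{T_i}\ge\frac12\log_2\frac{T_i}{T_{i+1}}.
\]
Summing over $0\le i<n$ gives $n\,\EE[W^{-1}]\ge(n-r)/2$, which suffices.

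(b) Deleting $U_1$ changes $W$ to a variable that is independent of $p_1$ and lies between $W/2$ and $W$. Therefore
\[
 \EE[W^{-1}\log(p_1\cdots p_r)]\le2r\,\EE[\log p_1]\,\EE[W^{-1}]\le3(\log w)\,\EE[W^{-1}],
\]
and Markov's inequality applies.

(c) Condition on the block of each $U_i$. There are $2^r$ pairs with $X=X'$. There are at most $4^{B_j}2^{r-B_j}$ pairs for which $j$ is the last block where $X$ and $X'$ differ. A prime from block $j$ has $\log p\asymp2^j$. By Chebyshev's bound, its logarithm falls in a prescribed interval of length $2$ with probability $O(2^{-j})$. Summing over $j$ proves the claim.
\end{proof}

\section{The Subcritical Upper Bound}\label{sec:upper}

\begin{proposition}\label{prop:upper}
If $(x,y)$ is subcritical, then $A(x,y)\ll x^\alpha\cB$.
\end{proposition}
\begin{proof}
For $X_1,X_2\in[x^{1/3},x^{1/2}]$, let $H$ count the squarefree $y$-smooth integers $n=ab$ with $X_1/e<a\le X_1$ and $X_2/e<b\le X_2$. We claim that
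\begin{equation}\label{eq:H}
 H\ll(X_1X_2)^\alpha\cB .
\end{equation}
This suffices. Indeed, write an entry of the table as $n_0n_1$, with $n_0$ squarefull and $n_1$ squarefree and coprime to $n_0$. Then $n_0=a_0b_0$ and $n_1=a_1b_1$, with $a_1\le\sqrt x/a_0$ and $b_1\le\sqrt x/b_0$. Fix $a_0$ and $b_0$. There are $O(x^{23/24}n_0^{-3/4})$ pairs with $\min(a_1,b_1)\le x^{1/3}$. By \eqref{eq:H}, the other pairs give $O((x/n_0)^\alpha\cB)$ values of $n_1$. The sum of $n_0^{-3/4}$ over all $(a_0,b_0)$ converges, and $x^\alpha\cB=x^{1-o(1)}$.

\emph{Removing two primes.} Each $n=ab$ counted by $H$ satisfies
\[
 \log^2x\ll\sum_{p\mid a}\sum_{q\mid b}\log p\log q .
\]
Put $m=n/(pq)$, $t=\lfloor\log(a/p)\rfloor\in\cL(m)$ and $z_i=\log X_i$. Then $p\asymp e^{z_1-t}$ and $q\asymp e^{z_2-\log m+t}$. Let $f(v)=\Delta^{-1}e^{-|v-Y|/\Delta}$. Since $e^\xi\Delta\asymp\log x$, Chebyshev's bound gives
\[
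 \sum_{p\le y,\ p\asymp e^v}\log p\ll e^{\alpha v}f(v)\log x .
\]
Summing over squarefree $y$-smooth $m$, we obtain
\[
 H\ll(X_1X_2)^\alpha\sum_m\frac{R(m)}{m^\alpha},\qquad R(m)=\sum_{t\in\cL(m)}f(z_1-t)f(z_2-\log m+t).
\]

We bound $R(m)$ in two ways, using $f(v+s)\le e^{|s|/\Delta}f(v)$. Extending the sum to all integers $t$ gives
\[
 R(m)\ll(m')^{1/\Delta}(f*f)(z_1+z_2-\log m'').
\]
On the other hand, each $d_1\mid m''$ accounts for at most $2L(m')$ values of $t$, so
\[
 R(m)\ll(m')^{1/\Delta}L(m')\sum_{d_1d_2=m''}f(z_1-\log d_1)f(z_2-\log d_2).
\]
Let $N=\Omega(m'')$ and
\[
 G(m'')=\sigma\,(f*f)(z_1+z_2-\log m'')+\frac{\sigma^2}{2^N}\sum_{d_1d_2=m''}f(z_1-\log d_1)f(z_2-\log d_2).
\]
As $2^k=\sigma$ and $2/\Delta\le1/\log w$, the two bounds yield
\begin{equation}\label{eq:HGF}
 H\ll\frac{(X_1X_2)^\alpha}{\sigma}\sum_{m''}\frac{G(m'')F(N)}{(m'')^\alpha},\qquad F(N)=\sum_{m'}\frac{\min(1,2^{N-k}L(m'))}{(m')^{1-1/\log w}} .
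\end{equation}

\emph{The small primes.} We show that
\begin{equation}\label{eq:F}
 F(N)\ll\theta^{N-k}e^{\theta\ell_w}\frac{N+u}{\ell^{3/2}(\theta-1)} .
\end{equation}
Group the $m'$ by $r=\omega(m')$, and put $j=N+r-k$. Then $\theta^{-r}=\theta^{N-k}\theta^{-j}$, and $j$ runs over part of a translate of $\mathbb Z$.

If $u\ge\ell/10$, use $L(m')\le2^r$ and the first bound of Lemma~\ref{lem:barrier}, with $h=r$. Since $\sum_j\theta^{-j}\min(1,2^j)\ll1/(\theta-1)$, we get \eqref{eq:F}.

If $u<\ell/10$, then $1.3\le\theta\le1.5$ by Lemma~\ref{lem:saddle}. We have
\[
 \min(1,2^{N-k}L(m'))\le\sum_{h\ge0}\min(1,2^{j-h+1})\one_{L(m')\ge2^{r-h}},
\]
and $|\nu-r|\le|j|+N+O(\log u)$. The second bound of Lemma~\ref{lem:barrier} gives
\[
 F(N)\ll\theta^{N-k}e^{\theta\ell_w}\frac{N+u}{\ell^{3/2}}\sum_j\theta^{-j}\min(1,2^j)(1+|j|)^4 .
\]
The last sum is bounded, which proves \eqref{eq:F}.

\emph{The large primes.} For squarefree $m''$ we have $\theta^N(m'')^{-\alpha}=e^\mu\,\PP(\bm_\theta=m'')$. Extend $G$ to all products of large primes, reading the normalized divisor sum as an average over the $2$-colorings of the prime factors. Then
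\[
 \sum_{m''}\frac{\theta^N(N+u)G(m'')}{(m'')^\alpha}\le e^\mu\,\EE\big[(\Omega(\bm_\theta)+u)G(\bm_\theta)\big]\ll e^\mu u .
\]
For the last step, note that $f$ and $f*f$ are $O(1/\Delta)$ and decay exponentially on the scale $\Delta$. Also $N+u\ll u+(N-\mu)^2/u$. Now apply \eqref{eq:conc} with $g=\Omega$, to $\bm_\theta$ for the first term of $G$, and to two independent copies of $\bm_{\theta/2}$ for the second. Since $\theta\ell_w+\mu=\theta\Lambda$, \eqref{eq:H} follows from \eqref{eq:HGF} and \eqref{eq:F}.
\end{proof}

\section{The Subcritical Lower Bound}\label{sec:lower}

\begin{proposition}\label{prop:lower}
If $(x,y)$ is subcritical, then $A(x,y)\gg x^\alpha\cB$.
\end{proposition}
\begin{proof}
Let $K$ be an integer with $k\le K\le k+1/(\theta-1)$, and let $A_K$ count the entries $n$ of the table with $\Omega(n)=K+2$. There are $\gg1/(\theta-1)$ such $K$, and $\theta^{-K}\asymp\theta^{-k}$. So it is enough to prove
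\begin{equation}\label{eq:AK}
 A_K\gg\frac{x^\alpha e^{\theta\Lambda}\theta^{-K}}{\sigma}\cdot\frac u{\ell^{3/2}} .
\end{equation}
Note that $K-k\ll\sqrt u$. Indeed, $\theta\ge1.3$ if $u<\ell/10$, and otherwise $K-k\le\sqrt\ell\ll\sqrt u$.

\emph{Adding two primes.} Put $X=\frac12\log x$ and
\[
 \cI=[X-Y+\Delta/4,\ X-Y+3\Delta/4],\qquad \cI_0=[X-Y+\Delta/4,\ X-Y+\Delta/2].
\]
Let $\cL^*(m)$ be the set of values $\lfloor\log d_1\rfloor$, over the factorizations $m=d_1d_2$ with $\log d_1,\log d_2\in\cI$. For each $t\in\cL^*(m)$ fix one such factorization. Choose primes with
\[
 X-t-2<\log p\le X-t-1,\qquad X-\log d_2-1<\log q\le X-\log d_2 .
\]
Then $p,q\le y$ and $d_1p,\,d_2q\le\sqrt x$. Different values of $t$ give different $p$. For each $t$,
\[
 \sum_{p,q}\log p\log q\gg\frac xm\gg\Big(\frac xm\Big)^\alpha e^{2\xi}.
\]
A given integer $n\le x$ receives total weight at most $\log^2x$ from the representations $n=mpq$. Hence
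\[
 A_K\gg\frac{x^\alpha}{\Delta^2}\sum_{\Omega(m)=K}\frac{|\cL^*(m)|}{m^\alpha},
\]
where $m$ is $y$-smooth.

Let $\bm=\bm'\bm''$, with independent factors defined as follows. The factor $\bm''$ is a copy of $\bm_\theta$. The factor $\bm'$ is a product of $r$ primes chosen as in Lemma~\ref{lem:cycle}, where $r$ is Poisson with mean $\theta\ell_w$. Then $\PP(\bm=m)\le e^{-\theta\Lambda}\theta^{\Omega(m)}m^{-\alpha}$. So \eqref{eq:AK} will follow from
\begin{equation}\label{eq:goal}
 \EE\big[|\cL^*(\bm)|\one_{\Omega(\bm)=K}\big]\gg\frac{\Delta^2}\sigma\cdot\frac u{\ell^{3/2}} .
\end{equation}

\emph{The weights.} Let $N=\Omega(\bm'')$, and let $C_1$ be an absolute constant, fixed below and before $u_0$. Let $\mathcal G$ be the event
\[
 r+N=K,\qquad |N-\mu|\le C_1\sqrt u,\qquad \bm'\le w^6 .
\]
For an integer $j$ put $\beta_j=\EE[W^{-1}\one_{r=j}]$. Let $\beta$ be the minimum of $\beta_j$ over the $j$ with $|K-j-\mu|\le C_1\sqrt u$. Since $\theta\ell_w+\mu=k+O(1)$, these $j$ satisfy $j=\theta\ell_w+O(\sqrt\ell)$, so $\PP(r=j)\gg\ell^{-1/2}$. Since $\nu=k+O(\log u)$, they also satisfy $\nu-j=\mu+O(\sqrt u)\gg u$. Lemma~\ref{lem:cycle}(a) gives
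\begin{equation}\label{eq:beta}
 \beta\gg u\,\ell^{-3/2}.
\end{equation}

A $2$-coloring of the prime factors of $\bm$, counted with multiplicity, gives a factorization $\bm=d_1d_2$. Call the coloring admissible if $\log d_1'',\log d_2''\in\cI_0$. Let $Z_t$ count the admissible colorings with $\lfloor\log d_1\rfloor=t$. On $\mathcal G$, $Z_t>0$ implies $t\in\cL^*(\bm)$, because $6\log w\le\Delta/4$. By Cauchy--Schwarz, the left side of \eqref{eq:goal} is at least $M_1^2/M_2$, where
\[
 M_1=\EE\Big[\frac{\one_{\mathcal G}}{W\beta_r}\sum_tZ_t\Big],\qquad M_2=\EE\Big[\frac{\one_{\mathcal G}}{(W\beta_r)^2}\sum_tZ_t^2\Big].
\]
In view of \eqref{eq:beta}, it remains to show that
\begin{equation}\label{eq:moments}
 M_1\gg2^K\frac{\Delta^2}{\sigma^2},\qquad M_2\ll\frac{4^K}{\beta}\cdot\frac{\Delta^2}{\sigma^3}.
\end{equation}

\emph{The first moment.} Let $\bd_1,\bd_2$ be independent copies of $\bm_{\theta/2}$. By Lemma~\ref{lem:cycle}(b),
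\[
 M_1\ge2^{K-1}\,\PP\big(\log\bd_1,\log\bd_2\in\cI_0,\ |\Omega(\bd_1\bd_2)-\mu|\le C_1\sqrt u\big).
\]
The interval $\cI_0$ lies within $O(Y)$ of $\EE\log\bd_i$. By \eqref{eq:llt}, the first two conditions hold with probability $\gg(\Delta/\sigma)^2$. By \eqref{eq:conc}, imposing the third removes $O(C_1^{-2}(\Delta/\sigma)^2)$. A large $C_1$ gives the first bound in \eqref{eq:moments}.

\emph{The second moment.} The sum $\sum_tZ_t^2$ counts pairs of admissible colorings with the same $t$. First consider the pairs that agree on all large primes. By Lemma~\ref{lem:cycle}(c) and \eqref{eq:conc}, they contribute $O(\beta^{-1}2^K(\Delta/\sigma)^2)$ to $M_2$. This is acceptable since $2^K\ge\sigma$.

For the other pairs, fix $\bm'$ and its two colorings, in one of $4^r$ ways. Two random colorings split $\bm''$ into independent copies $\ba,\bb,\bc,\bd$ of $\bm_{\theta/4}$. The first coloring has classes $\ba\bb$ and $\bc\bd$, and the second has classes $\ba\bc$ and $\bb\bd$. We have $\bb\bc\ne1$, and by symmetry we may assume $\bb\neq1$, at the cost of a factor $2$. A pair counted in $M_2$ then satisfies
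\begin{equation}\label{eq:event}
 \bb\ne1,\qquad \log(\ba\bc),\,\log(\bc\bd)\in\cI_0,\qquad |\log\bb-\log\bc-s|\le1,
\end{equation}
where $s$ depends only on the colorings of $\bm'$, and $|s|\le\Delta$.

For any nonnegative function $g$, the Poisson law satisfies
\[
 \EE[\one_{\bb\ne1}g(\bb)]=\frac\theta4\sum_{w<p\le y}p^{-\alpha}\,\EE\Big[\frac{g(p\bb)}{\Omega(\bb)+1}\Big].
\]
Define
\[
 \gamma(z)=\sup_{|s|\le\Delta}\ \sum_{\substack{w<p\le y\\|\log p-z-s|\le1}}p^{-\alpha}.
\]
Uniformly in $s$, the probability that \eqref{eq:event} holds and $N=i$ is at most
\[
 \pi_i=\EE\Big[\frac{\gamma(\log\bc-\log\bb)}{\Omega(\bb)+1}\,\one\big\{\log(\ba\bc),\log(\bc\bd)\in\cI_0,\ \Omega(\ba\bb\bc\bd)=i-1\big\}\Big].
\]
Since $W\ge1$, we have $\EE[(W\beta_j)^{-2}\one_{r=j}]\le\beta_j^{-1}$. So these pairs contribute $O(4^K\beta^{-1}\sum_i\pi_i)$.

In $\sum_i\pi_i$ the condition on $\Omega(\ba\bb\bc\bd)$ disappears. Averaging over $\ba$ and $\bd$ gives a factor $O((\Delta/\sigma)^2)$, by \eqref{eq:conc}. On $[h\Delta,(h+1)\Delta]$, Chebyshev's bound gives $\gamma\ll e^h/((|h|+1)\Delta)$, and $\gamma$ vanishes there unless $-3\le h\le\xi+2$. The sum of these bounds over integers $h$ is $O(u/\Delta)$. Hence averaging $\gamma$ over $\bc$ gives $O(u/\sigma)$, again by \eqref{eq:conc}. Finally $\EE[1/(\Omega(\bb)+1)]\ll1/u$. Thus $\sum_i\pi_i\ll\Delta^2/\sigma^3$, and \eqref{eq:moments} follows.
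\end{proof}

\section{Balanced Factorizations}\label{sec:balanced}
In this section $x\to\infty$. For $\alpha>0$ let $\zeta(\alpha,y)=\prod_{p\le y}(1-p^{-\alpha})^{-1}$. Let $\bn$ be the random $y$-smooth integer with $\PP(\bn=n)=n^{-\alpha}/\zeta(\alpha,y)$. Its exponents are independent geometric variables.

In the \emph{middle range} $\ell/10\le u\le\ell^2$, we use \eqref{eq:setting} with $\theta=1$. There \eqref{eq:Psi} and \eqref{eq:sums} give
\begin{equation}\label{eq:Psimid}
 \Psi(x,y)\asymp x^\alpha\zeta(\alpha,y)/\sigma=x^{1-o(1)} .
\end{equation}
Let $\rad(n)$ be the product of the primes dividing $n$. Since $\sum_n n^{-\epsilon/2}/\rad(n)$ converges for $\epsilon>0$,
\begin{equation}\label{eq:rad}
 \#\{n\le z:\rad(n)\le z^{1-\epsilon}\}\ll_\epsilon z^{1-\epsilon/2}.
\end{equation}
We write $\omega(n,z)$ for the number of primes $p\le z$ dividing $n$.

Part (a) of the next lemma is a case of the Erd\H{o}s--Kac theorem for smooth numbers; see Alladi \cite{All} and La Bret\`eche and Tenenbaum \cite{BT}. We include a proof because the same argument gives (b).

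\begin{lemma}\label{lem:typical}
In the middle range, let $n$ be uniformly distributed on $S(x,y)$. With probability $1-o(1)$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item both $\omega(n)$ and $\Omega(n)$ equal $\ell+I(\xi)+\sqrt\ell\,\mathcal N+o(\sqrt u)$, where $\mathcal N$ tends in law to a standard Gaussian;
\item $\omega(n,\exp2^j)\le j+\frac12\ell^{1/3}$ for all integers $j\ge0$ with $\exp2^j\le w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a pair $(m,p)$ with $mp\in S(x,y)$, with probability proportional to $\log p$. The law of $n=mp$ is proportional to $\log\rad(n)$. By \eqref{eq:rad}, it is within $o(1)$ of the uniform law in total variation. So it suffices to study $m$. Its law is proportional to
\[
 \PP(\bn=m)\,h(\log(x/m)),\qquad h(v)=e^{-\xi-\alpha v}\,\vartheta(\min(y,e^v)).
\]
We have $h(Y+s\Delta)\ll e^{-|s|}$. Also $h(Y+s\Delta)\to e^s\one_{s<0}$, uniformly on compact sets not containing $0$.

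We can couple $\bn''$ with $\bm_1$ so that they are equal and squarefree, except with probability $O(\sum_{p>w}p^{-2\alpha})=o(\Delta/\sigma)$. By Lemma~\ref{lem:llt}, $\EE h(a-\log\bn'')$ is $O(\Delta/\sigma)$ for all $a$. It is asymptotic to $\Delta/\sqrt{2\pi V}$ for $|a-\log x|\le Y$, where $V=\Var\log\bm_1$. Moreover $\EE\log\bn'\ll\log w=o(Y)$. It follows that the law of $m'$ is within $o(1)$ of that of $\bn'$. It also follows that, with probability $1-o(1)$, $m''$ is squarefree and $\log m''=\log x+O(Y)$.

The central limit theorem shows that $(\omega(\bn')-\ell_w)/\sqrt\ell$ tends in law to a standard Gaussian, and $\EE[\Omega(\bn')-\omega(\bn')]\ll1$. For the large primes, put $g(m)=\Omega(m)-(\log m)/Y$. Then $\EE g(\bm_1)=\mu-u+O(1)$, and
\[
 \Var g(\bm_1)=\sum_{w<p\le y}p^{-\alpha}\Big(1-\frac{\log p}Y\Big)^2=o(u),
\]
since for fixed $\epsilon>0$ the primes below $y^{1-\epsilon}$ contribute $o(u)$. By \eqref{eq:conc} and Chebyshev's inequality, $g(m'')=\mu-u+o(\sqrt u)$ with probability $1-o(1)$. Hence $\Omega(m'')=\mu+o(\sqrt u)$, and (a) follows from \eqref{eq:sums}.

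For (b), we have $\EE[(3/2)^{\omega(\bn',\exp2^j)}]\ll2^{j/2}$. Since $\sqrt2<3/2$, Markov's inequality and a sum over $j$ show that $\omega(\bn',\exp2^j)\le j+\frac13\ell^{1/3}$ for all $j$, with probability $1-o(1)$.
\end{proof}

\begin{lemma}\label{lem:few}
In the middle range, only $o(\Psi(x,y))$ entries $n$ of the table have $\Omega(n)\le k-\ell^{1/3}$.
\end{lemma}
\begin{proof}
Their number is at most $2^{k-\ell^{1/3}}\Sigma^2$, where $\Sigma=\sum_{a\in S(\sqrt x,y)}2^{-\Omega(a)}$. By \eqref{eq:rad}, all but $O(x^{3/8})$ of these $a$ satisfy $\sum_{p\mid a}\log p\ge\frac14\log x$. Writing $a=mp$ and using $\vartheta(\min(y,z))\ll z^\alpha e^\xi$, we get
\[
 \Sigma\ll x^{3/8}+\frac{x^{\alpha/2}e^\xi}{\log x}\prod_{p\le y}\Big(1-\frac1{2p^\alpha}\Big)^{-1}\ll\frac{x^{\alpha/2}\zeta(\alpha,y)^{1/2}}\Delta .
\]
By \eqref{eq:Psimid}, the count is $\ll2^{-\ell^{1/3}}u\xi^2\,\Psi(x,y)$.
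\end{proof}

Fix $0<\eta<1$. Call $n$ \emph{balanced} if $n=ab$ with $|\log(a/b)|\le\eta$. A balanced $n\in S(xe^{-\eta},y)$ is an entry of the table. In the rest of this section, implied constants may depend on $\eta$.

\begin{proposition}\label{prop:balanced}
The following hold as $x\to\infty$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item In the middle range, only $o(\Psi(x,y))$ unbalanced $n\in S(x,y)$ have $\omega(n)\ge k+\ell^{1/3}$.
\item If $u>\ell^2$ and $y>(\log x)^{1/3}$, only $o(\Psi(x,y))$ integers $n\in S(x,y)$ are unbalanced.
\end{enumerate}
\end{proposition}
\begin{proof}
We begin with an inequality common to both parts. Direct integration gives
\[
 \frac{\sin^2\pi s}{\pi^2s^2(1-s^2)}=\int_{-1}^1\Big(1-|t|+\frac{\sin2\pi|t|}{2\pi}\Big)e^{2\pi ist}\,dt .
\]
Put $B=2\pi/\eta$. After rescaling, we have an even continuous $g\ge0$ on $[-B,B]$, with $g(0)>0$, such that $\psi(s)=\int_{-B}^Bg(t)e^{ist}dt$ is nonpositive for $|s|\ge\eta$. For $m=p_1\cdots p_r$ let $C_m(t)=\prod_i\cos(t\log p_i)$.

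Suppose that $n=mpq\in S(x,y)$ is unbalanced. Averaging $\psi(\log(p/q)+\sum_i\pm\log p_i)$ over the signs gives
\[
 \int_{-B}^Bg(t)C_m(t)\cos(t\log(p/q))\,dt\le0 .
\]
For $|t|\le1/Y$ all the cosines are positive. For $|t|\le1/\log x$ we have $C_m(t)\ge1/2$. So the range $|t|\le1/Y$ contributes $\gg1/\log x$, and therefore
\begin{equation}\label{eq:minor}
 |F_m(\log(p/q))|\gg\frac1{\log x},\qquad F_m(s)=\int_{1/Y\le|t|\le B}g(t)C_m(t)e^{ist}\,dt .
\end{equation}

Let $0<\alpha\le1$ and $j\in\mathbb Z$. By Chebyshev's bound, the sum of $\log p\log q$ over $p,q\le y$ with $pq\le x/m$ and $j\le\log(p/q)<j+1$ is
\[
 \ll\min(x/m,y^2)\le(x/m)^\alpha y^{2-2\alpha}.
\]
By Plancherel's theorem,
\[
 \sum_j\sup_{[j,j+1]}|F_m|^2\ll\int_{\mathbb R}(|F_m|^2+|F_m'|^2)\ll\int_{1/Y}^BC_m(t)^2\,dt .
\]
Now let $\mathcal U$ be a set of unbalanced elements of $S(x,y)$, each satisfying $\sum_{pq\mid n}\log p\log q\ge M>0$. Let $\mathcal M$ contain $n/(pq)$ whenever $n\in\mathcal U$ and $pq\mid n$. Squaring \eqref{eq:minor} and summing gives
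\begin{equation}\label{eq:U}
 |\mathcal U|\ll\frac{\log^2x}{M}\,x^\alpha\zeta(\alpha,y)\,y^{2-2\alpha}\int_{1/Y}^B\EE\big[\one_{\bn\in\mathcal M}C_\bn(t)^2\big]\,dt .
\end{equation}
Write $\xi=(1-\alpha)Y$. If $\xi\ge2$ and $1/Y\le t\le B$, then Lemma~\ref{lem:osc} gives, for some $c>0$,
\begin{equation}\label{eq:crude}
 \EE[C_\bn(t)^2]\le\prod_{p\le y}\big(1+p^{-\alpha}\sin^2(t\log p)\big)^{-1}\le\exp(-ce^\xi/\xi^3).
\end{equation}

(a) Let $\mathcal U$ consist of the integers in question that satisfy Lemma~\ref{lem:typical}(b) and $\rad(n)\ge\sqrt x$. This discards only $o(\Psi(x,y))$ integers, and we may take $M\gg\log^2x$. For $n\in\mathcal U$ and $u^2/Y\le t\le B$, we have $\omega(n,e^{1/t})\le\log_2(1/t)+\frac12\ell^{1/3}+O(1)$. Since $k\ge\log_2Y$, we may take $\mathcal M$ to be the set of $m$ with
\[
 \omega(m)-\omega(m,e^{1/t})\ge\log_2(tY)+\ell^{1/4}\qquad(u^2/Y\le t\le B).
\]
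For such $t$, giving weight $2$ to each prime divisor above $e^{1/t}$ shows that
\[
 \EE\big[\one_{\bn\in\mathcal M}C_\bn(t)^2\big]\le\frac{2^{-\ell^{1/4}}}{tY}\prod_{e^{1/t}<p\le y}\big(1+p^{-\alpha}\cos(2t\log p)+O(p^{-2\alpha})\big).
\]
The product is $O(1)$. Indeed, by the prime number theorem,
\[
 \sum_{e^{1/t}<p\le y}\frac{\cos(2t\log p)}{p^\alpha}=\int_{1/t}^Y\frac{e^{v/\Delta}}v\cos(2tv)\,dv+O(1).
\]
The function $e^{v/\Delta}/v$ decreases and then increases, so the integral is $O(1+e^\xi/(tY))=O(1)$.

For $t<u^2/Y$ we use \eqref{eq:crude}. Then \eqref{eq:U} and \eqref{eq:Psimid} give
\[
 \frac{|\mathcal U|}{\Psi(x,y)}\ll\frac{\sigma e^{2\xi}}Y\big(u^2e^{-\sqrt u}+2^{-\ell^{1/4}}\ell\big)=o(1),
\]
since $\sigma e^{2\xi}/Y\ll u^3$ and $u\le\ell^2$.

(b) Here we take $\alpha=\alpha(x,y)$ to be the saddle point, defined by
\[
 \sum_{p\le y}\frac{\log p}{p^\alpha-1}=\log x .
\]
Then $0<\alpha<1$. Hildebrand and Tenenbaum \cite[Theorem~1]{HT} prove that, as $u,y\to\infty$,
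\[
 \Psi(x,y)\sim\frac{x^\alpha\zeta(\alpha,y)}{\alpha\sqrt{2\pi\phi_2}},\qquad \phi_2=\sum_{p\le y}\frac{p^\alpha\log^2p}{(p^\alpha-1)^2}.
\]
As $\alpha^2\phi_2\le\alpha(1+\alpha Y)\log x$, we have $\Psi(x,y)\gg x^\alpha\zeta(\alpha,y)/\log x$.

If $\alpha\ge1/2$, the saddle point equation gives $\log x\ll e^\xi Y$, so $e^\xi\gg u$. If $\alpha<1/2$, then $e^\xi\ge\sqrt y>(\log x)^{1/6}$. Since $u>\ell^2$, in both cases $e^\xi\gg(\log\log x)^2$.

Let $\mathcal U$ be the set of unbalanced composite $n\in S(x,y)$, so that $M\gg1$. The primes are negligible, because $\Psi(x,y)\gg\pi(y)^2$. By \eqref{eq:U} and \eqref{eq:crude},
\[
 \frac{|\mathcal U|}{\Psi(x,y)}\ll(\log x)^3e^{2\xi}\exp(-ce^\xi/\xi^3)=o(1). \qedhere
\]
\end{proof}

\section{Completion of the Proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:transition}]
We treat four ranges.

Suppose first that $u<\ell/10$. Then the Gaussian term is $o(1)$. If $u\ge u_0$, then $(x,y)$ is subcritical and $E\gg\ell$, so $A(x,y)=o(\Psi(x,y))$ by Proposition~\ref{prop:upper}. If $u<u_0$, the same follows from \eqref{eq:Ford} and $\Psi(x,y)\gg x$.

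Next suppose that $y\le(\log x)^{1/3}$. Then the Gaussian term tends to $1$, and we use the elementary argument of \cite{Meh}. Multiplying prime factors one at a time shows that every $n\in S(x/y,y)$ with $n>\sqrt x$ has a divisor in $(\sqrt x/y,\sqrt x]$. So $A(x,y)\ge\Psi(x/y,y)$. Comparing lattice points with the volumes of simplices gives
\[
 \frac{\Psi(x/y,y)}{\Psi(x,y)}\ge\Big(\frac{\log x-\log y}{\log x+\vartheta(y)}\Big)^{\pi(y)}=1-o(1).
\]

In the two remaining ranges $u,y\to\infty$. By \cite[Theorem~3]{HT}, $\Psi(cx,y)\sim c^{\alpha(x,y)}\Psi(x,y)$ for fixed $c\ge1$. Thus $\Psi(xe^{-\eta},y)\ge(e^{-\eta}-o(1))\Psi(x,y)$. If $u>\ell^2$ and $y>(\log x)^{1/3}$, Proposition~\ref{prop:balanced}(b) now gives $A(x,y)\sim\Psi(x,y)$ on letting $\eta\to0$, as required.

In the middle range, Proposition~\ref{prop:balanced}(a) with $\eta\to0$ and Lemma~\ref{lem:few} give
\[
 \PP(\omega(n)\ge k+\ell^{1/3})-o(1)\le\frac{A(x,y)}{\Psi(x,y)}\le\PP(\Omega(n)>k-\ell^{1/3})+o(1),
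\]
for $n$ uniform on $S(x,y)$. By Lemma~\ref{lem:typical}(a), both bounds equal $\Phi((\ell+I(\xi)-k)/\sqrt\ell)+o(1)$. (For $u\le\ell$ the error in that lemma is $o(\sqrt\ell)$. For $u>\ell$ we have $\ell+I(\xi)-k\ge u/2$, and all three quantities tend to $1$.) Finally, the derivative of $I(\xi(v))$ is $I'/I''$, which tends to $1$ by \eqref{eq:I}. Hence
\begin{equation}\label{eq:D1}
 \ell+I(\xi(u))-k=(1+o(1))(u-u_c)+O(\log\ell),
\end{equation}
and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
We may assume that $x$ is large. In the subcritical case, \eqref{eq:main} follows from Propositions~\ref{prop:upper} and~\ref{prop:lower}.

If $u>\ell$, then $u$ is large, and \eqref{eq:I} and \eqref{eq:D} show that $D(t)<0$ on $[1,2]$. So $E=0$, while $A(x,y)\asymp\Psi(x,y)$ by Theorem~\ref{thm:transition}.

If $u_0\le u\le\ell$ and $(\theta-1)\sqrt\ell<1$, Lemma~\ref{lem:saddle} gives $E\ll1$, $u\asymp\ell$ and $D(1)\le2\sqrt\ell$. By \eqref{eq:D1}, $u\ge u_c-O(\sqrt\ell)$. So Theorem~\ref{thm:transition} again gives $A(x,y)\asymp\Psi(x,y)$.

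If $u<u_0$, the terms involving $J$ in \eqref{eq:E} are bounded, and $k=\ell/\log2+O(1)$. Hence $E=\delta\ell+O(1)$, and the right side of \eqref{eq:main} has the order of \eqref{eq:Ford}. The same is true at $u=u_0$, which is subcritical. Since
\[
 A(x,x^{1/u_0})\le A(x,y)\le A(x,x),
\]
Proposition~\ref{prop:lower} and \eqref{eq:Ford} complete the proof.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:small} and~\ref{cor:exponent}]
Corollary~\ref{cor:exponent} follows from Theorem~\ref{thm:order} and Lemma~\ref{lem:saddle}.

For Corollary~\ref{cor:small}, we may assume that $x$ is large. Put $\theta_0=1/\log2$. Then $D(\theta_0)\ll u$. By Lemma~\ref{lem:saddle}, $E\asymp\ell$, $\theta-\theta_0\ll u/\ell$, and $E=\varphi(\theta_0)+O(u^2/\ell)=\varphi(\theta_0)+O(1)$. Now
\[
 \varphi(\theta_0)=\delta\ell+\tfrac12(\delta+\theta_0-1)\log u+J(u)-\theta_0J(u\log2).
\]
Substituting this and \eqref{eq:Psi} into \eqref{eq:main} gives
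\[
 A(x,y)\asymp x\,u^{1-\delta/2}\rho(u\log2)^{\theta_0}(\log y)^{-\delta}\ell^{-3/2},
\]
which is the stated estimate.
\end{proof}

\end{document}
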